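\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath,mathtools,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{note}[theorem]{Note}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Af}{\mathbf{A}_{\mathrm f}}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qp}{\QQ_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bc}{\mathbf{c}}
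\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\usi}{\underline{\sigma}}
\newcommand{\uxi}{\underline{\xi}}
\newcommand{\uet}{\underline{\eta}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Iw}{Iw}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newenvironment{smatrix}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

\title{A short construction of a $p$-adic $L$-function for $\GSp_4 \times \GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of the theorem of Loeffler and Rivero which attaches a three-variable $p$-adic $L$-function to a pair of Coleman families for $\GSp_4$ and $\GL_2$, in the range of weights seen by coherent $H^1$. The function is the trace of a single cup product on a surface of level $p$. The geometry reduces to the fact that a Lagrangian plane in general position is a graph, and the Euler factor at $p$ comes from one change of variables in the local zeta integral.
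\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\pi$ be a globally generic cuspidal automorphic representation of $\GSp_4/\QQ$ of weight $(k_1,k_2)$, with $k_1 \ge k_2 \ge 3$, and let $\sigma$ be the automorphic representation of $\GL_2/\QQ$ generated by a cuspidal newform of weight $\ell$. We take both to be unitary. The critical values of the degree 8 function $L(\pi\times\sigma,s)$ occur in three ranges of weights, called $(A)$, $(D)$ and $(F)$ in \cite{LR24}. This note concerns the edge of region $(D)$ on which
\begin{equation}\label{eq:range}
 k_1-k_2+3 \le \ell \le k_1, \qquad s = \tfrac c2, \qquad\text{where } c \coloneqq \ell-k_1+k_2-2 .
\end{equation}
Loeffler and Rivero \cite{LR25} proved that these values vary analytically when $\pi$ and $\sigma$ move in $p$-adic families of finite slope. Our aim is to prove the same statement more simply.

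\subsection*{The main result}

Fix a prime $p$ and embeddings of $\overline{\QQ}$ into $\CC$ and $\overline{\QQ}_p$. Let $\upi$ and $\usi$ be Coleman families for $\GSp_4$ and $\GL_2$, over affinoids $U$ and $U'$ of dimensions 2 and 1. The statement involves the following objects, which are recalled in Section \ref{sec:setup}.
\begin{itemize}
\item Bases $\uxi$ and $\uet$ of the modules $S^1(\upi)$ and $S^1(\usi)$ of overconvergent $H^1$ classes.
\item The periods $\Omega_p(\pi_P,\sigma_Q)$ and $\Omega_\infty(\pi_P,\sigma_Q)$ which these bases determine at a nice point $(P,Q) \in U\times U'$.
\item Tame test data $\gamma_S$, their contribution $Z_S(\pi_P\times\sigma_Q,\gamma_S)$, and the Gauss sum $G(\chi_\sigma^{-1})$, where $\chi_\sigma$ is the character of $\usi$.
\item The completed $L$-function $\Lambda(\pi_P\times\sigma_Q,s)$.
\item The Euler factor of region $(D)$ \cite{LZ20}. If $\alpha,\beta,\gamma,\delta$ and $\fa,\fb$ are the Satake parameters at $p$, in the order given by the families, it is
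\[
 \mathcal E^{(D)} = \prod_{\lambda\in\{\alpha\fa,\,\alpha\fb,\,\beta\fa,\,\gamma\fa\}}\Big(1-\frac{p^{s-1}}{\lambda}\Big)\prod_{\lambda\in\{\beta\fb,\,\gamma\fb,\,\delta\fa,\,\delta\fb\}}\Big(1-\frac{\lambda}{p^{s}}\Big), \qquad s = \tfrac c2 .
\]
\end{itemize}
A nice point is \emph{critical} if its weights satisfy \eqref{eq:range}.\footnote{This is the range in the introduction of \cite{LR25}, where the theorem is stated. The inequality printed in \S5.3 there belongs to region $(F)$. Section numbers for \cite{LR24, LR25} refer to the arXiv versions.}

\begin{theorem}[Loeffler--Rivero]\label{thm:main}
There is an element $\mathcal L^{\mathrm{imp}}_{p,\gamma_S}(\upi\times\usi)$ of $\cO(U\times U')$ such that, at every nice critical point $(P,Q)$, of weights $(k_1,k_2)$ and $\ell$,
\[
 \frac{\mathcal L^{\mathrm{imp}}_{p,\gamma_S}(\upi\times\usi)(P,Q)}{\Omega_p(\pi_P,\sigma_Q)} = Z_S(\pi_P\times\sigma_Q,\gamma_S)\cdot\mathcal E^{(D)}(\pi_P\times\sigma_Q)\cdot\frac{G(\chi_\sigma^{-1})\,\Lambda(\pi_P\times\sigma_Q,\frac{\ell-k_1+k_2-2}{2})}{\Omega_\infty(\pi_P,\sigma_Q)} .
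\]
\end{theorem}

As in \cite{LR25}, we interpolate a cup product on the Shimura surface of $H = \GL_2\times_{\GL_1}\GL_2$. Its factors come from $\pi$, from an Eisenstein series of weight $c$, and from $\sigma$. There are three steps.
\begin{enumerate}
\item The supports of $\uxi$ and $\uet$ meet only near the ordinary locus (Lemma \ref{lem:support}). Indeed, a point of the surface has two Hodge--Tate lines. The first support condition says that they nearly correspond under an isomorphism defined over $\Zp$, and the second says that one of them is nearly defined over $\Zp$. Hence so is the other.
\item Near the ordinary locus, an explicit formula maps the product of the three coefficient sheaves to the sheaf of 2-forms (Section \ref{sec:sheaves}). The usual trace on a proper surface then gives an analytic function.
\item A change of variables turns the zeta integral at $p$ into a product of four Tate integrals, which gives $\mathcal E^{(D)}$ (Proposition \ref{prop:local}).
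\end{enumerate}

Apart from standard facts on Shimura varieties and Whittaker functions, we quote three things, all of which are also inputs to \cite{LR25}. They are the construction in \cite{BP21} of the spaces containing $\uxi$ and $\uet$, which is needed to state the theorem; the complex period formula (Theorem \ref{thm:period}); and the overconvergence of the Eisenstein family for $\GL_2$. We quote no $p$-adic result relating $\GSp_4$ to $H$, and no evaluation of a non-spherical zeta integral at $p$.

\subsection*{Connection with other works}

The proof in \cite{LR25} adapts the treatment of region $(F)$ by Loeffler and Zerbes \cite{LZ21}, which builds on \cite{LPSZ21}. It computes tubes of radii $m > 3n$ in coordinates on a product of flag varieties, at an auxiliary level $p^t$ with $t > 3m$. It then compares reductions of torsors for the two groups, proves a branching law for distribution modules, and applies higher Coleman theory for $H$, with its duality pairing and a K\"unneth map. The Euler factor is imported from \cite[\S7]{LR24}. Here the level is $p$ throughout, step (1) replaces the tube calculations, step (2) replaces the comparison of torsors and the theory for $H$, and step (3) replaces the imported computation.

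Several ideas below are borrowed. The overall strategy, including the twist by a representative of an open orbit, is that of \cite{LPSZ21, LZ21, LR25}, and the kernel in \eqref{eq:branch} is a coordinate-free form of the branching vector of \cite{LZ21}. The description of $p$-adic sheaves by admissible differentials comes from \cite{Pil13, AIP15}. Taking the trace of a cup product with closed support is how Boxer and Pilloni define their pairings. The comparison of a Rankin--Selberg integral with an integral over an open orbit is modelled on the work of Li, Liu, Su and Sun \cite{LLSS23} for general linear groups. Loeffler \cite{Loe21} obtains related Euler factors by another method, from Gejima's formula for Shintani functions.

We know of no other proof of Theorem \ref{thm:main}. The recent paper \cite{GOR26} uses the construction of \cite{LR25}, and adds a comparison between its deep auxiliary level and level $p^2$. Graham and Rockwood \cite{GR24} construct a four-variable function for Coleman families in region $(F)$. Liu \cite{Liu23, Liu24} constructs one in region $(D)$ from a different integral, for ordinary families and with different periods.

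\section{Setup: groups, Hecke parameters and periods}\label{sec:setup}

\subsection{Groups}

Let $V = \ZZ^4$, with basis $e_1,\dots,e_4$, carry the symplectic form whose matrix $J$ is antidiagonal with entries $1,1,-1,-1$, starting from the top row. Put $G = \GSp(V)$, with multiplier $\nu$. Then $V = V_1\oplus V_2$, where $V_1 = \langle e_1,e_4\rangle$ and $V_2 = \langle e_2,e_3\rangle$, and $H$ is the subgroup of elements $h = (h_1,h_2)$ preserving both summands. We write $\iota$ for its inclusion in $G$, and $\det h$ for $\det h_1 = \det h_2$.

For both $G$ and $\GL_2$, we denote by $B$ the upper-triangular Borel subgroup, by $N$ its unipotent radical, and by $\Iw$ the corresponding Iwahori subgroup of level $p$. We also write $J$ for $\begin{smatrix}&1\\-1\end{smatrix}$. Haar measures give volume 1 to the integral points, and $\psi$ is the standard additive character.

\subsection{Hecke parameters}

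Suppose that $\pi_p$ and $\sigma_p$ are unramified. As they are generic, they are irreducible principal series. A \emph{$p$-stabilisation} is a choice of unramified characters $\theta,\theta'$ of the diagonal tori with $\pi_p = \Ind\theta$ and $\sigma_p = \Ind\theta'$ (normalised induction). It orders the Satake parameters by
\[
 \theta(\diag(1,a,b,ab)) = \beta^{\ord a}\alpha^{\ord b}, \qquad \alpha\delta = \beta\gamma = \theta(p), \qquad \theta'(\diag(a,b)) = \fb^{\ord a}\fa^{\ord b}.
\]
Let $f\in\pi_p$ and $f'\in\sigma_p$ be the $\Iw$-invariant functions supported on $B(\Qp)\Iw$ and equal to 1 at the identity. They are eigenvectors for the dual Hecke operators, attached to $\diag(1,1,p,p)$, $\diag(1,p,p,p^2)$ and $\diag(1,p)$. In the normalisation used for families, the eigenvalues are
\begin{equation}\label{eq:eigen}
 \lambda_{\mathrm{Si}} = p^{(k_1+k_2-3)/2}\alpha, \qquad \lambda_{\mathrm{Kl}} = p^{k_1-1}\alpha\beta, \qquad \lambda_\sigma = p^{(\ell-1)/2}\fa .
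\end{equation}
Their Whittaker functions are the Jacquet integrals
\begin{equation}\label{eq:jacquet}
 W_p(g) = \int_{N(\Qp)} f(Jng)\,\psi(-n_{12}-n_{23})\,dn, \qquad W'_p(g) = \int_{N(\Qp)} f'(Jn'g)\,\psi(n'_{12})\,dn' .
\end{equation}
These converge absolutely if $|\alpha|>|\beta|>|\gamma|$ and $|\fa|>|\fb|$. For fixed $g$ they are Laurent polynomials in the parameters, and this defines them in general \cite{CS80}. Up to the constants $p^4$ and $p$, which do not affect Theorem \ref{thm:main}, they are the usual dual eigenvectors \cite[\S3]{Loe21}.

\subsection{Coefficient sheaves}

Let $X_G$ and $X_H$ be smooth projective toroidal compactifications of Shimura varieties for $G$ and $H$, and let $X_1,X_2$ be compactified modular curves, all of neat level. We write $D$ for any of the boundary divisors. The cone decomposition for $H$ is always taken fine enough for the maps from $X_H$ to the other three varieties to be defined. Let $\omega,\omega_1,\omega_2$ be the Hodge bundles of $X_G,X_1,X_2$. On $X_H$ we have $\omega = \omega_1\oplus\omega_2$ and $\Omega^2 = \omega_1^2\omega_2^2(-D)$, omitting pullbacks from the notation.

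Consider functions of pairs $(y,d)$, where $y\in\omega$ and $d$ is a basis of $\det\omega$. Let $\cV$ be the dual of the bundle of those functions which are polynomial in $y$ and homogeneous of bidegree $(k_1+k_2-4,\,4-k_2)$. Thus
\[ \cV\cong\Sym^{k_1+k_2-4}\omega\otimes(\det\omega)^{4-k_2} \]
is the bundle $\cV_{\kappa_2}$ of \cite{LR25}. Given local bases $\varpi_i$ of $\omega_i$ on $X_H$, write $y = Y_1\varpi_1+Y_2\varpi_2$ and $d = \Delta\,\varpi_1\wedge\varpi_2$. In the range \eqref{eq:range} there is a map $\iota^*\cV(-D)\otimes\omega_1^c\otimes\omega_2^{2-\ell}\to\Omega^2$, independent of the bases, given by
\begin{equation}\label{eq:contract}
 \mu\otimes\varpi_1^c\otimes\varpi_2^{2-\ell}\longmapsto\mu\big(Y_1^{k_1-\ell}\,Y_2^{k_2+\ell-4}\,\Delta^{4-k_2}\big)\,\varpi_1^2\varpi_2^2 .
\end{equation}
Classical cup products are formed with this map, and $\tr$ is the trace on $H^2(X_H,\Omega^2)$.

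\subsection{The period formula}

Let $W = \bigotimes W_v$ and $W' = \bigotimes W'_v$ lie in the Whittaker models of $\pi_{\mathrm f}$ and $\sigma_{\mathrm f}$, taken with respect to $\psi$ and $\psi^{-1}$ as in \eqref{eq:jacquet}. In this subsection their components at $p$ are arbitrary. Together with the standard vectors at infinity they define cusp forms, and hence classes
\[ [W]\in H^1(X_G,\cV(-D))_\CC, \qquad [W']\in H^1(X_2,\omega_2^{2-\ell})_\CC ; \]
see \cite[\S\S3.1--3.2]{LR24}. Translates of $W$ are taken for the action twisted by $|\nu|^{-(k_1+k_2-6)/2}$, which makes $W\mapsto[W]$ equivariant.

Let $\Phi = \bigotimes\Phi_v$ be a Schwartz function on $\Af^2$ with $\Phi(0) = \int\Phi = 0$. It defines a holomorphic Eisenstein series $E^\Phi_c\in H^0(X_1,\omega_1^c)_\CC$ for each $c \ge 1$ \cite[\S7]{LPSZ21}. On the identity component, with Hecke summation if $c\le2$,
\[ E_c^\Phi(\tau) = \frac{(c-1)!}{(-2\pi i)^c}\sum_{(a,b)\in\QQ^2\smallsetminus 0}\frac{\Phi(a,b)}{(a\tau+b)^{c}} . \]
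Novodvorsky's local integral is
\[ Z(W_v,\Phi_v,W_v';s) = \int_{N_H(\QQ_v)\backslash H(\QQ_v)}W_v(h)\,\Phi_v((0,1)h_1)\,W'_v(h_2)\,|\det h|^s\,dh, \qquad N_H = N\cap H . \]
We write $\widetilde Z$ for its quotient by the local $L$-factor, defined as the greatest common divisor of these integrals. It is entire, and equals 1 for normalised spherical data.

\begin{theorem}[{\cite[\S\S3.4, 5, 6]{LR24}}]\label{thm:period}
Assume \eqref{eq:range}, and that $\widehat\ZZ^\times$ acts on $\Phi$ by the inverse of the product of the central characters of $\pi$ and $\sigma$. If the level $K_H$ of $X_H$ fixes $W$, $\Phi$ and $W'$, then
\[ \vol(K_H)\,\tr\big(\iota^*[W]\cup E^\Phi_c\cup[W']\big) = \Lambda(\pi\times\sigma,\tfrac c2)\prod_{v<\infty}\widetilde Z(W_v,\Phi_v,W'_v;\tfrac c2). \]
\end{theorem}

This combines the expression of the cup product as an integral \cite{HK92}, its unfolding \cite{Nov79}, and Moriyama's formula for the archimedean Whittaker function \cite{Mor04}. Powers of $2$, $\pi$ and $i$ with exponents linear in the weights depend on conventions. We absorb them into the two vectors at infinity, whose scalings depend only on $(k_1,k_2)$ and on $\ell$ respectively. The formula of Theorem \ref{thm:main} is normalised in the same way.

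\subsection{Families and periods}

Families are meant as in \cite[\S5.2]{LR25}, over a finite extension $L$ of $\Qp$. If a family lives on a finite cover of a weight disc, then $U$ or $U'$ denotes that cover. Put $A = \cO(U\times U')$. Let $\bk_1,\bk_2,\bl\colon\Zp^\times\to A^\times$ be the weights, written additively, and put $\bc = \bl-\bk_1+\bk_2-2$. The modules $S^1(\upi)$ and $S^1(\usi)$ are free of rank one. We recall the nature of their elements in \S\ref{sec:classes}.

At a \emph{nice} point the weights are classical, and the families specialise to $p$-stabilised representations $\pi_P$ and $\sigma_Q$ as above, with the conductors and characters of the families. The fibres of $S^1(\upi)$ and $S^1(\usi)$ there map isomorphically to the corresponding eigenspaces in classical $H^1$ of Iwahori level. Write $\xi_P$ and $\eta_Q$ for the images of $\uxi$ and $\uet$.

These eigenspaces are lines, spanned by $[W_P]$ and $[W'_Q]$, where $W_P$ and $W'_Q$ are given by \eqref{eq:jacquet} at $p$ and by the normalised new vectors elsewhere. Choose a $\overline\QQ$-rational basis $b$ of the tensor product of the two lines. The periods are defined by
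\begin{equation}\label{eq:periods}
 \xi_P\otimes\eta_Q = \Omega_p(\pi_P,\sigma_Q)\,b, \qquad [W_P]\otimes[W'_Q] = \Omega_\infty(\pi_P,\sigma_Q)\,b .
\end{equation}

Since the families have finite slope, the eigenvalues \eqref{eq:eigen} are the values of units of $A$. Also $\fa\fb = \chi_\sigma(p)$ is constant. Therefore
\begin{equation}\label{eq:unit}
 \varepsilon\coloneqq\frac{\chi_\sigma(p)\,\lambda_{\mathrm{Kl}}}{\lambda_{\mathrm{Si}}\,\lambda_\sigma}\in A^\times \qquad\text{satisfies}\qquad \varepsilon(P,Q) = \beta\fb\,p^{-c/2}.
\end{equation}

\subsection{Test data}

Let $S$ be the set of primes dividing the tame levels. The tame test data are a pair $\gamma_S = (\gamma_{0,S},\Phi_S)$. Here $\gamma_{0,S}\in G(\QQ_S)$, and $\Phi_S$ is a Schwartz function on $\QQ_S^2$ with values in $L\cap\overline\QQ$, which transforms under $\ZZ_S^\times$ as in Theorem \ref{thm:period}. The factor $Z_S$ is defined in terms of the zeta integral over $\QQ_S$ by
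\begin{equation}\label{eq:ZS}
 G(\chi_\sigma^{-1})\,Z_S(\pi_P\times\sigma_Q,\gamma_S) = \widetilde Z(\gamma_{0,S}W_{P,S},\Phi_S,W'_{Q,S};\tfrac c2).
\end{equation}
From now on $\Phi$ is the product of $\Phi_S$, the characteristic functions of $\ZZ_v^2$ for $v\notin S\cup\{p\}$, and
\[ \Phi_p(a,b) = \mathbf 1_{p^{-1}\Zp^\times}(a)\int_{\Zp^\times}\psi(bx)\,dx . \]
The function $\Phi_p$ comes from a function on $(p^{-1}\Zp/\Zp)^2$, and it is invariant under the matrices in $\GL_2(\Zp)$ which are diagonal modulo $p$.

\section{Flag varieties and supports}

\subsection{A twisted embedding}

Define $u\in G(\Zp)$ by
\[ ue_1 = e_3-e_4, \qquad ue_2 = e_1+e_2, \qquad ue_3 = e_4, \qquad ue_4 = -e_2 . \]
Then $u\langle e_2,e_4\rangle = \langle e_1,e_2\rangle$, while $u\langle e_1,e_2\rangle$ is the graph of the isomorphism
\[ \phi_0\colon V_2\to V_1, \qquad e_2\mapsto e_1,\quad e_3\mapsto-e_4 . \]
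Any Lagrangian plane over $\Zp$ congruent to $u\langle e_1,e_2\rangle$ modulo $p$ projects isomorphically to $V_2 \otimes \Zp$. It is therefore the graph of an isomorphism $\phi\equiv\phi_0 \bmod p$, and $\det\phi = -1$ because the graph is isotropic.

Let $T_\triangle\subset H$ be the torus on which $h_1 = h_2$ is diagonal. Let $K_\triangle\subset H(\Zp)$ be the preimage of $T_\triangle(\mathbf F_p)$.

\begin{lemma}\label{lem:orbit}
Consider triples formed by a Lagrangian plane in $V \otimes \Qp$, a line in that plane, and a line in $V_2 \otimes \Qp$. The stabiliser in $H$ of $(u\langle e_1,e_2\rangle,\,u\langle e_1\rangle,\,\langle e_2\rangle)$ is $T_\triangle$, and $K_\triangle$ acts transitively on the triples congruent to this one modulo $p$.
\end{lemma}

\begin{proof}
An element $h$ fixes the triple if and only if $h_1 = \phi_0h_2\phi_0^{-1}$ and $h_2$ preserves $\langle e_3\rangle$ and $\langle e_2\rangle$. This gives $T_\triangle$. A congruent triple consists of the graph of some $\phi$ as above and lines $\langle\phi\sv'+\sv'\rangle$, $\langle\sv\rangle$, where $\sv,\sv' \in V_2 \otimes \Zp$ are congruent to $e_2,e_3$. It is reached by taking $h_2\colon(e_2,e_3)\mapsto(\sv,\sv')$ and $h_1 = \phi h_2\phi_0^{-1}$. This pair lies in $H(\Zp)$ and is $1$ modulo $p$.
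\end{proof}

We now fix all levels. At $p$, the varieties $X_G$ and $X_2$ have level $\Iw$, the curve $X_1$ has the level of matrices diagonal modulo $p$, and $X_H$ has level $K_\triangle$. Away from $p$ we take compatible neat subgroups of the integral points which fix $\gamma_{0,S}\uxi$, $\Phi$ and $\uet$. Let $K_H^p$ be the one for $H$. Since $u^{-1}K_\triangle u\subset\Iw$, there are maps
\[ \iota_u\colon X_H\to X_G, \qquad \pr_i\colon X_H\to X_i, \]
induced by $h\mapsto hu$ and $h\mapsto h_i$. On classical cohomology, $\iota_u^*\xi = \iota^*(u\xi)$. We regard the four varieties as adic spaces over $L$.

\subsection{Period maps}

Take a geometric point of $X_G$, with values in $(C,C^+)$, and lift it to infinite level at $p$. It has a surjective Hodge--Tate map $\HT\colon V\otimes C\to\omega$ with Lagrangian kernel \cite[\S4.4]{BP21}. Let $\sL$ and $\omega^+$ be the kernel and image of its restriction to $V\otimes C^+$. Changing the lift by $g\in\Iw$ replaces $\HT$ by $\HT\circ g$.

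In the same way, a point of $X_i$ gives a map $\HT_i$, a line $\sL_i\subset V_i\otimes C^+$ and a lattice $\omega_i^+$. We let $z_i$ be the slope of this line, so that $\sL_1$ and $\sL_2$ are proportional to $e_1+z_1e_4$ and $e_2+z_2e_3$. At the images of a point of $X_H$ we have
\begin{equation}\label{eq:HT}
 \HT = (\HT_1\oplus\HT_2)\circ u, \qquad\text{so}\qquad u\sL = \sL_1\oplus\sL_2, \quad \omega^+ = \omega_1^+\oplus\omega_2^+ .
\end{equation}
Away from the boundary this is the functoriality of the Hodge--Tate map for a product of elliptic curves, and it extends to the boundary by continuity.

In a wedge product, a direct summand stands for a generator of its top exterior power. Thus $\sL\wedge e_1\wedge e_2$ is an element of $C^+$, well defined up to a unit.

\begin{definition}
Define subsets of $X_G$ and of $X_i$ by
\begin{align*}
 \cU^G_n &= \{\sL\equiv g\langle e_2,e_4\rangle\bmod p^n\text{ for some }g\in\Iw\}, &
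 \cU^i_n &= \{|z_i-a|\le|p^n|\text{ for some }a\in p\Zp\},\\
 \cZ^G_n &= \{|\sL\wedge ge_1\wedge ge_2|<|p^n|\text{ for some }g\in\Iw\}, &
 \cZ^i_n &= \{|z_i-a|<|p^n|\text{ for some }a\in p\Zp\}.
\end{align*}
\end{definition}

These conditions do not depend on the lift, and they involve $g$ and $a$ only modulo $p^{n+1}$. In an adic space the weak inequalities define open sets and the strict ones define closed sets. So the sets $\cU$ are open and the sets $\cZ$ are closed.

\begin{note}\label{note:dict}
In \cite{BP21, LR25} the flag variety is the quotient of $G$ on the left by the Siegel parabolic, and the coset of $g$ corresponds to $\sL = g^{-1}\langle e_1,e_2\rangle$. The Weyl element $w_2$ attached to $S^1(\upi)$ has inverse $(e_1,e_2,e_3,e_4)\mapsto(e_2,e_4,e_1,e_3)$, up to signs. It therefore corresponds to $\langle e_2,e_4\rangle$. Its Schubert variety consists of the planes meeting $\langle e_1,e_2\rangle$, and $\cZ_0^G$ is the preimage of the closure of the tube of this variety.
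\end{note}

\subsection{Pullback to $H$}

For $n\ge1$, consider the closed and open subsets of $X_H$ given by
\[ \cZ = \iota_u^{-1}(\cZ_n^G)\cap\pr_2^{-1}(\cZ^2_n), \qquad \cU = \pr_1^{-1}(\cU_n^1)\cap\pr_2^{-1}(\cU^2_n). \]

\begin{lemma}\label{lem:support}
We have $\cZ\subset\cU\subset\iota_u^{-1}(\cU_n^G)$.
\end{lemma}

\begin{proof}
Take a point of $\cZ$, and let $g$ and $a$ be as in the definitions of $\cZ_n^G$ and $\cZ^2_n$. The plane $ug\langle e_1,e_2\rangle$ is the graph of an isomorphism $\phi\equiv\phi_0 \bmod p$ defined over $\Zp$. The map $(\sv_1,\sv_2)\mapsto\sv_1-\phi\sv_2$ identifies the quotient by this plane with $V_1 \otimes \Zp$, so \eqref{eq:HT} gives
\[ |\sL_1\wedge\phi\sL_2| = |\sL\wedge ge_1\wedge ge_2|<|p^n| . \]
Put $\sv = e_2+ae_3$. Modulo $p^n$ we have $\sL_2\equiv\langle\sv\rangle$, and hence $\sL_1\equiv\langle\phi\sv\rangle$. As $\phi\sv$ is defined over $\Zp$ and congruent to $e_1$ modulo $p$, the point lies in $\cU$.

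At a point of $\cU$ we have $\sL_1\oplus\sL_2\equiv h\langle e_1,e_2\rangle \bmod p^n$ for a lower unipotent $h\in H(\Zp)$ with $h\equiv1\bmod p$. Then $\sL\equiv u^{-1}hu\,\langle e_2,e_4\rangle \bmod p^n$, and $u^{-1}hu\in\Iw$.
\end{proof}

\section{Sheaves of distributions and classes in families}\label{sec:sheaves}

\subsection{Admissible differentials}

Fix $r\ge1$ such that the weights extend analytically to the group $\cT = \Zp^\times(1+p^r\cO^+)$, and let $n>r$.

\begin{definition}
Over $\cU^i_n$, a generator $y_i$ of $\omega_i^+$ is \emph{admissible} if it is congruent modulo $p^r$ to an element of $\HT_i(V_i\otimes\Zp)$. Over $\cU^G_n$, a pair $(y,d) \in \omega^+ \times \det\omega^+$ is \emph{admissible} if, for some $g\in\Iw$,
\[ \sL\equiv g\langle e_2,e_4\rangle, \qquad y\equiv\HT(ge_1), \qquad d\equiv\HT(ge_1)\wedge\HT(ge_3) \pmod{p^r}. \]
\end{definition}

The admissible $y_i$ form a $\cT$-torsor. For an $A$-valued weight $\kappa$, the sheaf $\omega_i^\kappa$ consists of the analytic functions on this torsor, with coefficients in $A$, which are homogeneous of degree $-\kappa$. If $\kappa$ is an integer, then $f\mapsto f(y_i)y_i^\kappa$ identifies it with the usual sheaf.

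The sheaf of distributions $\cD$ is dual to the sheaf of analytic functions of admissible pairs, with coefficients in $A$, of bidegree $(\bk_1+\bk_2-4,\,4-\bk_2)$. At a classical weight, restriction to polynomial functions gives the specialisation map $\cD\to\cV$.

\begin{note}
These are the sheaves of \cite[\S6.3]{BP21}. By Note \ref{note:dict}, the \'etale torsor used there consists, once the multiplier is normalised, of the bases $(y,y')$ of $\omega$ congruent to some $(\HT(ge_1),\HT(ge_3))$ with $g$ as above. A function in the analytic induction is invariant under upper unipotent changes of basis, so it is a function of $y$ and $d = y\wedge y'$. The sheaves of functions and of distributions are the twists by this torsor of two Banach modules in duality. In particular their pairing persists after pullback.
\end{note}

\subsection{Branching}

\begin{lemma}\label{lem:frames}
Over $\cU$, let $(y,d)$ be admissible, and write $y = y_1+y_2$ with $y_i\in\omega_i$. Then $y_1$ and $y_2$ are admissible, and $d/(y_1\wedge y_2)\in\cT$.
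\end{lemma}

\begin{proof}
Write $uge_1 = \sv_1+\sv_2$ with $\sv_i\in V_i\otimes\Zp$, so that $y_i\equiv\HT_i(\sv_i) \bmod p^r$. Modulo $p$, the vectors $\sv_1,\sv_2$ are unit multiples of $e_4,e_3$, while $\sL_1,\sL_2$ are spanned by $e_1,e_2$. Hence $y_i$ generates $\omega_i^+$, and it is admissible. The image of $V\otimes\Zp$ in $\omega^+/p^r$ is a free $\ZZ/p^r$-module of rank two, and both $(y_1,y_2)$ and $(\HT(ge_1),\HT(ge_3))$ are bases of it. So $d/(y_1\wedge y_2)$ reduces to an element of $(\ZZ/p^r)^\times$.
\end{proof}

Given local sections $\mu$ of $\cD(-D)$, $f_1$ of $\omega_1^{\bc}$ and $f_2$ of $\omega_2^{2-\bl}$, we can therefore define a local section of $\Omega^2\hot A$ over $\cU$ by
\begin{equation}\label{eq:branch}
 [\mu,f_1,f_2] = \mu\Big((y,d)\longmapsto f_1(y_1)\,f_2(y_2)\,\Big(\frac{d}{y_1\wedge y_2}\Big)^{4-\bk_2}\,y_1^2y_2^2\Big).
\end{equation}
The function in brackets takes values in $\omega_1^2\omega_2^2 \hot A$. Its degree in $d$ is $4-\bk_2$, and its degree in $y$ is
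\[ -\bc+(\bl-2)-2(4-\bk_2)+4 = \bk_1+\bk_2-4, \]
as required. At integer weights, with $f_1 = \varpi_1^c$ and $f_2 = \varpi_2^{2-\ell}$, it equals
\[ Y_1^{2-c}\,Y_2^{\ell}\,(\Delta/Y_1Y_2)^{4-k_2}\,\varpi_1^2\varpi_2^2 = Y_1^{k_1-\ell}\,Y_2^{k_2+\ell-4}\,\Delta^{4-k_2}\,\varpi_1^2\varpi_2^2 . \]
Thus \eqref{eq:branch} specialises to \eqref{eq:contract} throughout the range \eqref{eq:range}.

\subsection{The three classes}\label{sec:classes}

We recall what $\uxi$ and $\xi_P$ are, following \cite[\S\S5--6]{BP21}; there is a summary in \cite[\S3]{LZ21}. In cohomology with supports, the support is understood to be intersected with the open set.

Put $t = \diag(1,p,p^2,p^3)$. Let $\cZ^{(m)}$ be obtained from $\cZ^G_0$ by applying $m$ times the correspondence $\sL\mapsto\Iw t\,\sL$. There is an open set $\cU'$, containing $\cU^G_n$ for all large $n$, such that $\uxi$ is a finite-slope class in $H^1_{\cZ^{(m)}}(\cU',\cD(-D))$ for large $m$. At a nice point, its specialisation and the class $\xi_P$ are the two images of a finite-slope class in the middle term of
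\[ H^1_{\cZ^{(m)}}(\cU',\cV(-D))\longleftarrow H^1_{\cZ^{(m)}}(X_G,\cV(-D))\longrightarrow H^1(X_G,\cV(-D)). \]
This is how overconvergent and classical cohomology are compared. The finite-slope parts do not depend on $m$, since the Hecke operator of $t$ is invertible on them and moves supports from $\cZ^{(m)}$ to $\cZ^{(m+1)}$. All these maps commute with $G(\Af^p)$.

The same description applies to $\uet$, with $t = \diag(1,p)$, the sets $\cZ^2_0$ and $\cU^2_n$, and the sheaf $\omega_2^{2-\bl}$.

\begin{note}
The construction in \cite{LR25} realises $\uet$ on the \'etale locus instead. The operator $[\Iw J\Iw]$, which is the dual Hecke operator followed by an Atkin--Lehner operator, identifies the two versions of $S^1(\usi)$. It commutes with specialisation and sends $W'_p$ to the $U_p$-eigenvector with value 1 at the identity. So the periods are unchanged.
\end{note}

For the Eisenstein series we use the following fact (\cite[\S7.4]{LPSZ21}, \cite[Prop.~10.1.2]{LZ21}). Fix any Schwartz function away from $p$, and take $\Phi_p(a/p,b)$ at $p$. The resulting Eisenstein series of weights $c\ge1$ have level $\Gamma_0(p^2)$ at $p$, and their $q$-expansions have the form $\sum C(a,b)\,b^{c-1}q^{ab}$, summed over $a,b\in\ZZ_{(p)}^\times$ with $ab>0$. They are the specialisations of an overconvergent family, the $p$-depletion of the ordinary Eisenstein family.

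\begin{proposition}\label{prop:classes}
For $n$ large enough there are classes
\[ \boldsymbol\xi\in H^1_{\cZ^G_n}(\cU_n^G,\cD(-D)), \qquad \mathbf E\in H^0(\cU^1_n,\omega_1^{\bc}), \qquad \boldsymbol\eta\in H^1_{\cZ^2_n}(\cU^2_n,\omega_2^{2-\bl}) \]
whose specialisations at each nice critical point are the restrictions of classes
\[ \tilde\xi\in H^1_{\cZ^G_n}(X_G,\cV(-D)), \qquad E_c^\Phi\in H^0(X_1,\omega_1^c), \qquad \tilde\eta\in H^1_{\cZ^2_n}(X_2,\omega_2^{2-\ell}), \]
where $\tilde\xi$ and $\tilde\eta$ become $\gamma_{0,S}\xi_P$ and $\eta_Q$ on forgetting supports.
\end{proposition}

\begin{proof}
We obtain $\boldsymbol\xi$ from $\gamma_{0,S}\uxi$ by restricting the open set and enlarging the support, once we know that $\cZ^{(n)}\subset\cZ_n^G$. For this it suffices that $t$ carry $\cZ^G_m$ into $\cZ^G_{m+1}$ for all $m\ge0$. Let $\sL = g\sL'$, with $g\in\Iw$ and $|\sL'\wedge e_1\wedge e_2|<|p^m|$. Since $B(\Zp)$ preserves this inequality, we may take $g$ lower unipotent, and then $tgt^{-1}\in\Iw$. The element $t$ multiplies the Pl\"ucker coordinate $\sL'\wedge e_1\wedge e_2$ by $p^5$. It multiplies the other coordinates, one of which is a unit, by powers $p^j$ with $j \le 4$. So $|t\sL'\wedge e_1\wedge e_2|<|p^{m+1}|$ after rescaling, as required.

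The argument for $\boldsymbol\eta$ is the same, since $\diag(1,p)$ multiplies $z_2$ by $p$.

Finally, $E_c^\Phi$ arises from one of the $p$-depleted series above by the substitution $q\mapsto q^{1/p}$. This is pullback along the isogeny which replaces the lattice $\langle e_1,e_4\rangle$ by $\langle e_1,e_4/p\rangle$. The isogeny multiplies $z_1$ by $p$, and it pulls back the differential $\HT_1(e_4/p)$ of the target to the differential $\HT_1(e_4)$ of the source. Hence it preserves admissibility, and for large $n$ it maps $\cU^1_n$ into any given strict neighbourhood of the multiplicative locus $z_1\in p^2\Zp$ of level $\Gamma_0(p^2)$. We let $\mathbf E$ be the pullback of the overconvergent family.
\end{proof}

\section{The zeta integral at $p$}

In this section, groups stand for their $\Qp$-points. Let $\psi^\circ(x)$ be the average of $\psi(ax)$ over $a\in\Zp^\times$. It equals 1 on $\Zp$, equals $-1/(p-1)$ on $p^{-1}\Zp^\times$, and vanishes elsewhere. Summing a geometric series gives
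\begin{equation}\label{eq:tate}
 \sg(\lambda)\coloneqq\frac{1-p^{s-1}/\lambda}{1-\lambda p^{-s}} = \int_{\Qp}\psi^\circ(x)\,\lambda^{\ord x}|x|^{s-1}\,dx \qquad\text{if }|\lambda p^{-s}|<1 .
\end{equation}

\begin{proposition}\label{prop:local}
As rational functions of $p^{-s}$,
\[ Z(uW_p,\Phi_p,W_p';s) = \vol(K_\triangle)\,\frac{p^s}{\beta\fb}\;\sg(\alpha\fa)\,\sg(\alpha\fb)\,\sg(\beta\fa)\,\sg(\gamma\fa). \]
In particular, $\widetilde Z(uW_p,\Phi_p,W'_p;\frac c2) = \vol(K_\triangle)\,(\beta\fb\,p^{-c/2})^{-1}\,\mathcal E^{(D)}$.
\end{proposition}

\begin{proof}
\emph{Step 1: choice of parameters.} Write the integral as $\sum_mZ_mp^{-ms}$, according to the value $m$ of $\ord\det h$. On $\diag(t_1,\dots,t_4)H(\Zp)$ the integrand vanishes unless $t_1/t_2$, $t_2/t_3$ and $t_4$ are bounded, by constants independent of the parameters. Moreover $t_1t_4 = (t_1/t_2)^2(t_2/t_3)t_4^2$. So $Z_m = 0$ for $m\ll0$, and each $Z_m$ is an integral over a fixed compact set. Hence $Z_m$ is a Laurent polynomial in $\alpha,\beta,\gamma,\fa,\fb$. The same holds for the coefficients of the right-hand side, expanded in powers of $p^{-s}$.

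It is therefore enough to show that $\sum_m Z_mp^{-ms}$ converges to the right-hand side on the open set where
\[ |\alpha|>|\beta|>|\gamma|, \qquad |\fa|>|\fb|, \qquad p^{-1/2}<|\lambda p^{-s}|<1\quad\text{for }\lambda = \alpha\fa,\,\alpha\fb,\,\beta\fa,\,\gamma\fa . \]
This set is not empty: take the parameters close to 1 and $s$ close to $\frac14$.

\emph{Step 2: the open orbit.} Embed $H$ in $G\times\GL_2$ by $h\mapsto(h,h_2)$. For $(g,g')\in G\times\GL_2$ and a row vector $\sv \in \Qp^2$, put
\[ I(g,g',\sv) = \int_H f(ghu)\,f'(g'h_2)\,\Phi_p(\sv h_1)\,|\det h|^s\,dh . \]
If $b,b'$ are upper triangular and $h\in H$, and $\delta_B$ denotes the modulus character, then
\begin{equation}\label{eq:equiv}
 I(bgh^{-1},\,b'g'h_2^{-1},\,\sv h_1^{-1}) = (\theta\delta_B^{1/2})(b)\,(\theta'\delta_B^{1/2})(b')\,|\det h|^s\,I(g,g',\sv).
\end{equation}
Consider $I_0 = I(u^{-1},1,(1,1))$. The product $f(u^{-1}hu)f'(h_2)$ is non-zero exactly when $h^{-1}$ sends the triple of Lemma \ref{lem:orbit} to a congruent one, that is, when $h\in T_\triangle K_\triangle$. The integrand is right invariant under $K_\triangle$. If $h_1 = h_2 = \diag(a,b)$, then $u^{-1}hu = \diag(b,a,b,a)$, and the two modulus characters cancel. Hence
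\[ I_0 = \vol(K_\triangle)\iint\Phi_p(a,b)\,(\beta\fb)^{\ord a}(\gamma\fa)^{\ord b}\,|ab|^s\,d^\times a\,d^\times b = \vol(K_\triangle)\,\frac{p^s}{\beta\fb}\,\sg(\gamma\fa), \]
and this integral converges absolutely.

\emph{Step 3: unfolding.} Insert the Jacquet integrals \eqref{eq:jacquet} into $Z_m$. Replace $h$ by $\diag(a^2b,ab,a,1)h$, and average over $a,b\in\Zp^\times$. As $\theta$ and $\theta'$ are unramified, the only effect is to replace the character $\psi(-n_{12}-n_{23}+n'_{12})$ by $\psi^\circ(n_{12})\,\psi^\circ(n_{23}-n'_{12})$. This function of $(n,n')$ is right invariant under $N_H$. The cosets modulo $N_H$ are represented by the pairs $(n_{x,z}^{-1},\,n_y^{-1})$, where
\[ n_{x,z} = \begin{smatrix}1&x&z&0\\&1&0&z\\&&1&-x\\&&&1\end{smatrix}, \qquad n_y = \begin{pmatrix}1&y\\&1\end{pmatrix}. \]
Combining the integrals over $N_H$ and $N_H\backslash H$, we find
\begin{equation}\label{eq:unfold}
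 \sum_m Z_mp^{-ms} = \iiint\psi^\circ(x)\,\psi^\circ(y)\,I\big(Jn_{x,z}^{-1},\,Jn_y^{-1},\,(0,1)\big)\,dx\,dy\,dz,
\end{equation}
provided that the right side converges absolutely as an integral over $\Qp^3\times H$.

\emph{Step 4: the change of variables.} Outside a set of measure zero we can write
\[ (x,y,z) = (x_1-x_2,\;x_3,\;x_2x_3), \qquad x_i\in\Qp^\times, \qquad dx\,dy\,dz = |x_3|\,dx_1\,dx_2\,dx_3 . \]
Let
\[ h = \left(\begin{pmatrix}x_1z&0\\1&1\end{pmatrix},\begin{pmatrix}z&-z\\x_2&x\end{pmatrix}\right)\in H, \qquad \det h = x_1x_2x_3 . \]
Direct multiplication gives
\[ hue_1 = -n_{x,z}\,e_4, \qquad hue_2 = n_{x,z}(x_1e_3+e_4), \qquad h_2\tbinom10 = x_2\,n_y\tbinom01, \qquad (0,1)h_1 = (1,1). \]
So $b = Jn_{x,z}^{-1}hu$ and $b' = Jn_y^{-1}h_2$ are upper triangular. Up to signs, their diagonals are $(1,\,x_1,\,x_2x_3,\,x_1x_2x_3)$ and $(x_2,\,x_1x_3)$, and thus $\delta_B^{1/2}(b)\delta_B^{1/2}(b') = |x_1x_2x_3^2|^{-1}$. By \eqref{eq:equiv}, the right side of \eqref{eq:unfold} equals
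\[ I_0\iiint\psi^\circ(x_1-x_2)\,\psi^\circ(x_3)\,(\beta\fa)^{\ord x_1}(\alpha\fb)^{\ord x_2}(\alpha\fa)^{\ord x_3}\,|x_1x_2x_3|^{s-1}\,dx_1\,dx_2\,dx_3 . \]

This integral converges absolutely. On bounded sets this follows from the inequalities $|\lambda p^{-s}|<1$. The rest of the support lies in the shells $|x_1| = |x_2| = p^j$ with $j$ large, where $x_1 - x_2$ and $x_3$ are bounded. Such a shell contributes $O(R^{-j})$, where $R = p\,|\beta\fa p^{-s}|\,|\alpha\fb p^{-s}|>1$. Since \eqref{eq:equiv} also holds with absolute values throughout, the convergence required in \eqref{eq:unfold} follows.

Finally, replace $x_1$ by $ax_1$ and average over $a\in\Zp^\times$. This turns $\psi^\circ(x_1-x_2)$ into $\psi^\circ(x_1)\psi^\circ(x_2)$. By \eqref{eq:tate}, the triple integral is then $\sg(\beta\fa)\sg(\alpha\fb)\sg(\alpha\fa)$, which proves the first formula. The second follows on multiplying by the eight factors $1-\lambda p^{-s}$ of $L(\pi_p\times\sigma_p,s)^{-1}$.
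\end{proof}

\begin{remark}
Only $I_0$ depends on $\Phi_p$. For the ordinary Eisenstein series, $\mathbf 1_{p^{-1}\Zp^\times}$ is replaced by $\mathbf 1_{\Zp}$, so $p^s/\beta\fb$ is replaced by $(1-\beta\fb p^{-s})^{-1}$. This leaves an Euler factor of degree seven, in agreement with \cite{GOR26}.
\end{remark}

\section{The $p$-adic $L$-function}

\subsection{Construction}

Fix $n > r$ as in Proposition \ref{prop:classes}. By Lemma \ref{lem:support}, the three classes can be pulled back to $\cU$. Their cup product with respect to \eqref{eq:branch} is a class
\[ \iota_u^*\boldsymbol\xi\cup\mathbf E\cup\boldsymbol\eta\in H^2_{\cZ}(\cU,\Omega^2\hot A). \]
The set $\cZ$ is closed in $X_H$ and, by the same lemma, contained in $\cU$. Excision, followed by flat base change and GAGA for the proper surface $X_H$, therefore gives a map
\begin{equation}\label{eq:trace}
 H^2_{\cZ}(\cU,\Omega^2\hot A) = H^2_{\cZ}(X_H,\Omega^2\hot A)\longrightarrow H^2(X_H,\Omega^2)\otimes_LA\xrightarrow{\ \tr\ }A .
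\end{equation}
It commutes with specialisation, and we again denote it by $\tr$.

\begin{definition}
With $\varepsilon$ as in \eqref{eq:unit}, we put
\[ \mathcal L^{\mathrm{imp}}_{p,\gamma_S}(\upi\times\usi) = \varepsilon\cdot\vol(K_H^p)\cdot\tr\big(\iota_u^*\boldsymbol\xi\cup\mathbf E\cup\boldsymbol\eta\big)\in A . \]
\end{definition}

\subsection{Interpolation property}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(P,Q)$ be nice critical, and take $\tilde\xi$ and $\tilde\eta$ as in Proposition \ref{prop:classes}. Since \eqref{eq:branch} specialises to \eqref{eq:contract}, the specialisation of $\iota_u^*\boldsymbol\xi\cup\mathbf E\cup\boldsymbol\eta$ is the restriction to $\cU$ of
\[ \iota_u^*\tilde\xi\cup E_c^\Phi\cup\tilde\eta\in H^2_{\cZ}(X_H,\Omega^2). \]
This restriction is the excision isomorphism in \eqref{eq:trace}. Forgetting supports commutes with pullbacks and cup products, so
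\[ \mathcal L^{\mathrm{imp}}_{p,\gamma_S}(\upi\times\usi)(P,Q) = \varepsilon(P,Q)\,\vol(K^p_H)\,\tr\big(\iota^*(u\gamma_{0,S}\xi_P)\cup E_c^\Phi\cup\eta_Q\big). \]
The right side is a $\overline\QQ$-rational linear function of $\xi_P\otimes\eta_Q$. By \eqref{eq:periods}, we obtain the equality of algebraic numbers
\[ \frac{\mathcal L^{\mathrm{imp}}_{p,\gamma_S}(\upi\times\usi)(P,Q)}{\Omega_p(\pi_P,\sigma_Q)} = \frac{\varepsilon(P,Q)\,\vol(K_H^p)\,\tr\big(\iota^*[u\gamma_{0,S}W_P]\cup E^\Phi_c\cup[W'_Q]\big)}{\Omega_\infty(\pi_P,\sigma_Q)} . \]
By Theorem \ref{thm:period}, applied with $K_H = K_H^pK_\triangle$, the numerator on the right is
\[ \frac{\varepsilon(P,Q)\,\widetilde Z(uW_p,\Phi_p,W'_p;\frac c2)}{\vol(K_\triangle)}\cdot\widetilde Z(\gamma_{0,S}W_{P,S},\Phi_S,W'_{Q,S};\tfrac c2)\cdot\Lambda(\pi_P\times\sigma_Q,\tfrac c2). \]
The first factor is $\mathcal E^{(D)}(\pi_P\times\sigma_Q)$, by Proposition \ref{prop:local} and \eqref{eq:unit}. The second is $G(\chi_\sigma^{-1})\,Z_S(\pi_P\times\sigma_Q,\gamma_S)$, by \eqref{eq:ZS}. This is the required formula.
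\end{proof}

\begin{thebibliography}{LPSZ21}

\bibitem[AIP15]{AIP15}
\textsc{F.~Andreatta, A.~Iovita,} and \textsc{V.~Pilloni}, \emph{$p$-adic families of Siegel modular cuspforms}, Ann. of Math. (2) \textbf{181} (2015), 623--697.

\bibitem[BP21]{BP21}
\textsc{G.~Boxer} and \textsc{V.~Pilloni}, \emph{Higher Coleman theory}, 2021, arXiv:2110.10251.

\bibitem[CS80]{CS80}
\textsc{W.~Casselman} and \textsc{J.~Shalika}, \emph{The unramified principal series of $p$-adic groups II: the Whittaker function}, Compositio Math. \textbf{41} (1980), 207--231.

\bibitem[GR24]{GR24}
\textsc{A.~Graham} and \textsc{R.~Rockwood}, \emph{Nearly higher Coleman theory and $p$-adic $L$-functions for $\GSp(4)\times\GL(2)$ and $\GSp(4)\times\GL(2)\times\GL(2)$}, 2024, arXiv:2411.04559.

\bibitem[GOR26]{GOR26}
\textsc{A.~Gutierrez Terradillos, L.~Omil-Pazos,} and \textsc{\'O.~Rivero}, \emph{Exceptional zeros for $\GSp(4)\times\GL(2)$ and Yoshida lifts}, 2026, arXiv:2611.25278.

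\bibitem[HK92]{HK92}
\textsc{M.~Harris} and \textsc{S.~Kudla}, \emph{Arithmetic automorphic forms for the nonholomorphic discrete series of $\GSp(2)$}, Duke Math. J. \textbf{66} (1992), 59--121.

\bibitem[LLSS23]{LLSS23}
\textsc{J.-S.~Li, D.~Liu, F.~Su,} and \textsc{B.~Sun}, \emph{Rankin--Selberg convolutions for $\GL(n)\times\GL(n)$ and $\GL(n)\times\GL(n-1)$ for principal series representations}, Sci. China Math. \textbf{66} (2023), 2203--2218.

\bibitem[Liu23]{Liu23}
\textsc{Z.~Liu}, \emph{$p$-adic $L$-functions for $\GSp(4)\times\GL(2)$}, 2023, arXiv:2308.08533.

\bibitem[Liu24]{Liu24}
\textsc{Z.~Liu}, \emph{$p$-adic $L$-functions for $\GSp(4)\times\GL(2)$ II}, 2024, arXiv:2406.05847.

\bibitem[Loe21]{Loe21}
\textsc{D.~Loeffler}, \emph{On some zeta-integrals for unramified representations of $\GSp(4)$}, 2021, arXiv:2106.16076.

\bibitem[LPSZ21]{LPSZ21}
\textsc{D.~Loeffler, V.~Pilloni, C.~Skinner,} and \textsc{S.~L.~Zerbes}, \emph{Higher Hida theory and $p$-adic $L$-functions for $\GSp(4)$}, Duke Math. J. \textbf{170} (2021), 4033--4121.

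\bibitem[LR24]{LR24}
\textsc{D.~Loeffler} and \textsc{\'O.~Rivero}, \emph{Algebraicity of $L$-values for $\GSp_4\times\GL_2$ and $\GSp_4\times\GL_2\times\GL_2$}, Q. J. Math. \textbf{75} (2024), 391--412, arXiv:2303.16114.

\bibitem[LR25]{LR25}
\textsc{D.~Loeffler} and \textsc{\'O.~Rivero}, \emph{On $p$-adic $L$-functions for $\GSp_4\times\GL_2$}, Pacific J. Math. \textbf{335} (2025), 373--400, arXiv:2305.07707.

\bibitem[LZ20]{LZ20}
\textsc{D.~Loeffler} and \textsc{S.~L.~Zerbes}, \emph{$P$-adic $L$-functions and diagonal cycles for $\GSp(4)\times\GL(2)\times\GL(2)$}, 2020, arXiv:2011.15064.

\bibitem[LZ21]{LZ21}
\textsc{D.~Loeffler} and \textsc{S.~L.~Zerbes}, \emph{On the Bloch--Kato conjecture for $\GSp(4)\times\GL(2)$}, 2021, arXiv:2106.14511.

\bibitem[Mor04]{Mor04}
\textsc{T.~Moriyama}, \emph{Entireness of the spinor $L$-functions for certain generic cusp forms on $\GSp(2)$}, Amer. J. Math. \textbf{126} (2004), 899--920.

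\bibitem[Nov79]{Nov79}
\textsc{M.~Novodvorsky}, \emph{Automorphic $L$-functions for symplectic group $\GSp(4)$}, Automorphic forms, representations and $L$-functions, Proc. Sympos. Pure Math. \textbf{33}, Part 2, Amer. Math. Soc., 1979, 87--95.

\bibitem[Pil13]{Pil13}
\textsc{V.~Pilloni}, \emph{Overconvergent modular forms}, Ann. Inst. Fourier \textbf{63} (2013), 219--239.

\end{thebibliography}
\end{document}
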